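# The optimal rate of embedding for the Kesten–Spitzer random walk in random scenery

Claude

*Autonomous unpublished manuscript*

**Summary.** We find the best exponent in the almost sure approximation of one-dimensional simple random walk in i.i.d. scenery by its limiting process, for every scenery with a moment of order greater than two. When all moments are finite, the exponent is $1/4$ if the third moment is non-zero and $1/12$ if it vanishes.

**Keywords.** Random walk in random scenery, Brownian motion in Brownian scenery, strong approximation, optimal coupling.

**Mathematics Subject Classification.** 60F15; 60F17; 60K37.

# 1. Introduction

Let $\sigma=\{\sigma_x\}_{x\in\mathbb Z}$ be i.i.d. real random variables with

$$(1.1)\qquad \mathbb E\sigma_0=0,\qquad \mathbb E\sigma_0^2=1,\qquad p_*:=\sup\{p:\mathbb E|\sigma_0|^p<\infty\}\in(2,\infty],$$

and let $S$ be an independent simple symmetric random walk started at $0$. Let $B$ be a standard Brownian motion with local time $L$, and $W$ an independent two-sided Brownian motion. The **random walk in random scenery** and the **Brownian motion in Brownian scenery** are

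$$(1.2)\qquad K(n)=\sum_{k=0}^n\sigma_{S_k},\qquad G(t)=\int_{\mathbb R}L(t,x)\,dW(x).$$

Kesten and Spitzer [9] showed that $n^{-3/4}K(\lfloor n\,\cdot\rfloor)$ converges in law to $G$. We ask how small

$$\mathcal D(n)=\max_{0\le m\le n}|K(m)-G(m)|$$

can be made by coupling the two processes.

For Gaussian sceneries, Khoshnevisan and Lewis [10] achieved $\mathcal D(n)=o(n^{1/2+\varepsilon})$ almost surely. Csáki, König and Shi [5] obtained $o(n^{5/8+\varepsilon})$ whenever $p_*=\infty$. The best published result known to us is that of Zhang [13], also stated and applied in [7]: if $\mathbb E|\sigma_0|^p<\infty$ with $p>2$, one can achieve

$$(1.3)\qquad \mathcal D(n)=o\big(n^{1/2+1/(2p)+\varepsilon}\big)\qquad\text{a.s.}$$

We show that the true exponent is

$$(1.4)\qquad \alpha=\begin{cases}\max\big\{\frac{3}{2p_*},\frac1{12}\big\}&\text{if }p_*>3\text{ and }\mathbb E\sigma_0^3=0,\\[2pt] \max\big\{\frac{3}{2p_*},\frac14\big\}&\text{otherwise.}\end{cases}$$

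**Theorem 1.1.** *Under (1.1), $K$ and $G$ can be coupled so that, almost surely, for every $\varepsilon>0$,*

$$(1.5)\qquad \mathcal D(n)=o(n^{\alpha+\varepsilon}),\qquad n\to\infty.$$

This improves (1.3) for every $p>2$. Under the hypotheses of [5], it replaces $5/8$ by $1/4$, and by $1/12$ for symmetric sceneries such as the Gaussian one. Our second result shows that the exponent cannot be lowered for any scenery.

**Theorem 1.2.** *Under (1.1), every coupling of $K$ and $G$ satisfies, almost surely, for every $\varepsilon>0$,*

$$\limsup_{n\to\infty}n^{-\alpha+\varepsilon}\mathcal D(n)=\infty.$$

**Remark.** The almost sure rate can be better than any rate in mean square. Indeed, (3.2) below implies $\|K(n)-G(n)\|_2\ge cn^{1/4}$ for large $n$, for every scenery and coupling. Our construction uses the freedom to fail on events whose probabilities are summable along dyadic $n$.

Theorem 1.1 is proved in Section 2 and Theorem 1.2 in Section 3.

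# 2. Proof of Theorem 1.1

## 2.1. Outline

As in [5], the sceneries and the walkers are coupled separately. Let $\Sigma$ be the right-continuous step function with $\Sigma(0)=0$ and jump $\sigma_x$ at $x\in\mathbb Z$. Call $\Sigma$ and $W$ *$\rho$-close* on an interval if, for all $x,y$ in it,

$$(2.1)\qquad |\Sigma(x)-W(x)|\le\rho^{1/2},\qquad \Big|\int_x^y(\Sigma-W)\Big|\le\rho^{3/2},$$

$$(2.2)\qquad \Big|\int_x^y\Big[(\Sigma-W(x))^2-(W-W(x))^2-\tfrac14\Big]\Big|\le\rho^{3/2}(\rho+|y-x|)^{1/2}.$$

The constant $\frac14$ will cancel a lattice correction to the variance of $K$. An event $\mathcal E$ of positive probability, determined by $(\sigma,W)$, is *good* if on it $\Sigma$ and $W$ are $\rho_N$-close on $[-N,N]$ for all $N$, with deterministic $\rho_N=N^{4\alpha/3+o(1)}$.

**Proposition 2.1.** *Let $\mathcal E$ be good and $\eta>0$. There exist $S$ and $B$, each independent of $(\sigma,W)$, such that, with conditional probability at least $1-\eta$ given $\mathcal E$, (1.5) holds for all $\varepsilon>0$.*

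**Proposition 2.2.** *For each $\eta>0$, some coupling of $\sigma$ and $W$ has a good event of probability at least $1-\eta$.*

The property that (1.5) holds for all $\varepsilon$ is a Borel equivalence relation between sequences. Theorem 1.1 therefore follows from the propositions and the next lemma. For related results on such couplings, see [8].

**Lemma 2.3.** *Let $\sim$ be a Borel equivalence relation on a Polish space. If laws $\mu,\nu$ have couplings giving $\sim$ probability arbitrarily close to one, they have a coupling giving it probability one.*

*Proof.* Call a measure on pairs admissible if it is carried by $\sim$ and its marginals are at most $\mu$ and $\nu$. By exhaustion there is a maximal admissible $\pi$. Suppose its marginals fall short by measures $\mu',\nu'$ of mass $a>0$, and take an admissible $\pi'$ of mass greater than $1-a$.

Define sub-Markov kernels by $\pi'=\mu(dx)P(x,dy)$ and $\pi=\nu(dy)Q(y,dx)$. Since $\mu P\le\nu$ and $\nu Q=\mu-\mu'$, induction gives $\sum_{k\ge0}\mu'(PQ)^k\le\mu$. Hence a particle started from $\mu'$ and moved alternately by $P$ and $Q$ is eventually killed. The mass killed in $P$-steps is at most $\mu(1-P1)<a$. The rest is killed in $Q$-steps, at a position whose distribution is at most $(1-Q1)\nu=\nu'$. The joint distribution of its initial and final positions can be added to $\pi$, a contradiction. ∎

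In [5] and [13], the pair $(S,B)$ is independent of $(\sigma,W)$. Here the coupling of the walkers depends on the sceneries. It comes from Lemma 2.4, which requires only that two conditional moments nearly agree on all dyadic time intervals. We borrow the dyadic quantile scheme of Komlós, Major and Tusnády [11] and a conditioning device of Berkes, Liu and Wu [1]. Integration by parts as a source of couplings is in the spirit of [2, 4], and the transport of Edgeworth corrections is in the spirit of Davie [6].

**Conventions.** For a family of random variables, $X\prec a$ or $X=O_\prec(a)$ means that $\|X\|_q\le C_{q,\eta}n^\eta a$ for all $q<\infty$ and $\eta>0$, uniformly over the family. In Subsection 2.4 the large parameter is $N$ instead of $n$. Such bounds are stable under products, conditional expectations and maxima of polynomially many terms. A sum of $M$ martingale differences, each $\prec a$, is $\prec a\sqrt M$.

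*Negligible* means smaller than every power of $1/n$. For variables that are $\prec n^C$, negligible events can be ignored in proving $\prec$ bounds. Successive couplings are joined by conditional independence, and total variation bounds are used through maximal couplings.

**Truncation.** Given $N$ and a small $\varepsilon>0$, put $h=N^{2\alpha/3+\varepsilon}$. Choose $p$ just below $3/(2\alpha)$, so that $2<p<p_*$ and $h^{-p}\le N^{-1-\varepsilon}$. Mark a site $x$ if $|\sigma_x|>h$, and also, independently, with probability $h^{-p}$. At marked sites replace $\sigma_x$ by a variable taking two values with equal probability, with the mean and variance of $\sigma_x$ given marking.

The new scenery $\sigma^\circ$ is i.i.d., centered, of variance one and bounded by $Ch$. It equals $\sigma$ on $[-N,N]$ with probability $1-O(N^{-\varepsilon})$. Also $\mathbb E|\sigma_0^\circ|^j\le C_j(1+h^j/N)$. If $\alpha<1/4$, then $\mathbb E\sigma_0^3=0$ and $p>3$, so $|\mathbb E(\sigma_0^\circ)^3|\le Ch^3/N$. Since $1/12\le\alpha<3/4$, in all cases

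$$(2.3)\qquad |\mathbb E(\sigma_0^\circ)^3|\le CN^{\alpha-1/4},\qquad \mathbb E(\sigma_0^\circ)^4\le CN^{3\alpha/2-1/8}.$$

## 2.2. A comparison lemma

Let $T\le n$ be a power of two, and let $I,J,A$ denote dyadic subintervals of $\{1,\dots,T\}$. For $g\in\mathbb R^T$ put

$$g_I=\sum_{i\in I}g_i,\qquad \bar g=\sum_{i\le T}g_i,\qquad \|g\|=\max_k\Big|\sum_{i\le k}g_i\Big|.$$

Take independent standard Gaussian vectors $\xi_I$ of fixed dimension, and an independent random element $\xi_*$. Let $\mathbb E_I$ denote integration over all $\xi_J$ with $J\subset I$, and $\partial_J$ the derivative in any one coordinate of $\xi_J$. A variable is *$I$-local* if it depends only on $\xi_*$ and on the $\xi_J$ with $J\subset I$ or $J\supset I$.

Let each $g_i$ be $\{i\}$-local and weakly differentiable in the Gaussian variables, with all moments of $g_i$ and its derivatives finite. Define

$$\mu_I=\mathbb E_Ig_I,\qquad \gamma_I=g_I-\mu_I,\qquad v_I=\mathbb E_I\gamma_I^2 .$$

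Put $\Delta_I=\mu_{I'}+\mu_{I''}-\mu_I$ if $I$ has halves $I',I''$, and $\Delta_I=\gamma_I$ if $|I|=1$. Finally let

$$w_I=\mathbb E_I\Delta_I^2,\qquad w_{A,m}=\sum_{I\subset A,\,|I|=m}w_I .$$

Then $\gamma_A=\sum_{I\subset A}\Delta_I$ is a martingale decomposition, and $v_A=\mathbb E_A\sum_{I\subset A}w_I$. Call $g$ *regular* if

$$(2.4)\qquad \Delta_I\prec|I|^{3/4},\qquad 1/v_I\prec|I|^{-3/2},$$

$$(2.5)\qquad |\partial_J\mu_I|+|\partial_J\Delta_I|\prec|J|^{1/2}|I|^{1/4}\qquad(I\subset J),$$

$$(2.6)\qquad \partial_Jw_{A,m}\prec(|J|\,|A|\,m)^{1/2}\qquad(A\subset J).$$

In particular $\gamma_I\prec|I|^{3/4}$.

**Lemma 2.4.** *Let $g,g'$ be regular, and suppose that*

$$(2.7)\qquad \mu_I-\mu_I'\prec1,\qquad v_I-v_I'\prec|I|^{3/4}.$$

*Then their conditional laws given $\xi_*$ can be coupled so that $\mathbb E\|g-g'\|\le n^{o(1)}$.*

*Proof.* A *field on $I$* is an $I$-local random vector $V$ supported on $I$. It *represents* $\Phi$ if

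$$\mathbb E_I[V\cdot\nabla F(g)]=\mathbb E_I[\Phi F(g)]$$

for all smooth $F$ with polynomially bounded gradient. It is *null* if it represents $0$. For $\kappa=\kappa_n\ge1$, consider the property

> $P(\kappa)$: every $I$-local $\Phi\prec1$ with $\mathbb E_I\Phi=0$ is represented by a field $V$ on $I$ with $\|V\|\prec\kappa|I|^{3/4}$.

*Step 1: Construction of null fields.* Assume $P(\kappa)$. Let $A$ consist of $M$ intervals $I$ of length $m$, and put $\lambda=m^{3/4}$. Let $\phi_I\prec1$ be $I$-local, with $\mathbb E_I\phi_I=0$ and

$$(2.8)\qquad \sum_I\mathbb E_I(\phi_I\gamma_I)\prec\lambda\sqrt M.$$

We construct a null field $R$ on $A$ with

$$(2.9)\qquad \|R\|\prec\sqrt M+\kappa,\qquad \bar R-\sum_I\phi_I\prec\kappa.$$

Let $U^I$ and $V^I$ represent $\gamma_I$ and $\phi_I$. Put $v=\sum_Iv_I$ and

$$R=\frac1v\sum_{I\ne J}(\phi_IU^J-\gamma_JV^I),$$

where $I,J$ run over the $M$ intervals. Under $\mathbb E_I\mathbb E_J$, both $\phi_IU^J\cdot\nabla F(g)$ and $\gamma_JV^I\cdot\nabla F(g)$ have the same integral as $\phi_I\gamma_JF(g)$. Thus $R$ is null, and only variables indexed by intervals of length at most $m$ need be integrated to see this.

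Taking $F(g)=g_I$ shows that $\mathbb E_I\bar U^I=v_I$ and $\mathbb E_I\bar V^I=\mathbb E_I(\phi_I\gamma_I)$. For $U=\sum U^I$ and $V=\sum V^I$, conditional independence and (2.8) give

$$\|U\|+\lambda\|V\|\prec\lambda^2(M+\kappa\sqrt M),\qquad |\bar U-v|+\lambda|\bar V|\prec\kappa\lambda^2\sqrt M.$$

Also $\sum\phi_I\prec\sqrt M$, $\sum\gamma_I\prec\lambda\sqrt M$, and $1/v\le M^{-2}\sum1/v_I\prec1/(M\lambda^2)$. Now $vR$ differs from $(\sum\phi_I)U-(\sum\gamma_I)V$ by diagonal terms of total norm $\prec\kappa M\lambda^2$. This proves (2.9).

*Step 2: $P(\kappa)$ implies $P(\sqrt\kappa)$.* We first subtract null fields from $\partial_Jg$ to obtain a field $\tilde\partial_Jg$ with

$$(2.10)\qquad \|\tilde\partial_Jg\|\prec\sqrt\kappa\,|J|^{3/4}.$$

Split an initial segment of $J$ into maximal dyadic intervals. By (2.5), the sum of $\partial_Jg_i$ over the segment equals $O_\prec(|J|^{3/4})$ plus the sum of $\partial_J\Delta_I$ over all $I\subsetneq J$ contained in the segment.

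Treat each length $m=|I|$ separately. Put $H=|J|/m$, $e=|J|^{1/2}m^{1/4}$ and $\phi_I=\partial_J\Delta_I/e$. Then $\phi_I\prec1$ and $\mathbb E_I\phi_I=0$. If $H\le\kappa^2$, this length contributes $\prec e\sqrt H\le\sqrt\kappa|J|^{3/4}$, and no correction is needed.

Otherwise group the intervals into dyadic blocks $A$, each containing $M\asymp\kappa\sqrt H$ of them. Since

$$\mathbb E_I(\gamma_I\partial_J\Delta_I)=\mathbb E_I(\Delta_I\partial_J\Delta_I)=\tfrac12\partial_Jw_I,$$

(2.6) gives (2.8). Subtract $eR$ on each block. The residuals $\sum\phi_I-\bar R$ are conditionally independent and centered. Allowing for one incomplete block, this length now contributes

$$\prec e\big(\kappa\sqrt{H/M}+\sqrt M+\kappa\big)\prec\sqrt\kappa\,|J|^{3/4}.$$

This proves (2.10).

Now let $\Phi$ be as in $P(\kappa)$. List the scalar coordinates $\zeta_k$ of the $\xi_J$, $J\subset I$, by decreasing $|J|$. Let $\Phi=\sum\Phi_k$ be the corresponding martingale decomposition. Regarding $\Phi_k$ as a function of $\zeta_k$, put

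$$b_k=\int_0^1\mathbb E_Z\big[Z\,\Phi_k(u\zeta_k+\sqrt{1-u^2}\,Z)\big]\frac{du}{\sqrt{1-u^2}},$$

with $Z$ standard normal. The Gaussian covariance identity gives $\mathbb E_I[\Phi_kF(g)]=\mathbb E_I[b_k\,\partial_kg\cdot\nabla F(g)]$. Given the earlier variables, the $q$-th absolute moment of $b_k$ is at most $C_q$ times that of $\Phi_k$, for $q\ge2$. The Burkholder–Rosenthal inequalities [3] therefore give $\sum b_k^2\prec1$.

If $\zeta_k$ belongs to $\xi_J$, then $b_k$ involves no interval shorter than $J$. So the corrections in (2.10) remain null after multiplication by $b_k$, and $\sum b_k\tilde\partial_kg$ represents $\Phi$. By Cauchy–Schwarz and $\sum_{J\subset I}|J|^{3/2}\le C|I|^{3/2}$, its norm is $\prec\sqrt\kappa|I|^{3/4}$.

For $\kappa=\sqrt n$ no correction is made, so $P(n^{1/4})$ holds unconditionally. Finitely many iterations give $P(n^\eta)$ for any fixed $\eta>0$.

*Step 3: Absorbing a perturbation.* Let $\nu_i\prec1$ be $\{i\}$-local, with

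$$(2.11)\qquad \mathbb E_I\nu_I\prec1,\qquad \mathbb E_I(\nu_I\gamma_I)\prec|I|^{3/4}.$$

We claim that, for any $\eta>0$, $\nu$ differs by a null field from a field of norm $\prec n^{4\eta}$.

Take a power of two $M\asymp n^\eta$ and $\kappa=n^{\eta^2}$. By induction on $k$, we construct on each $I$ of length $\min(M^k,T)$ a field $X^I$ such that $X^I-\nu1_I$ is null and

$$\bar X^I\prec M\kappa^k,\qquad \|X^I\|\prec M^2\kappa^k.$$

The case $k=0$ is trivial. Testing with $g_I$ and $g_I^2$ shows that $\mathbb E_I\bar X^I=\mathbb E_I\nu_I$ and $\mathbb E_I(\bar X^I\gamma_I)=\mathbb E_I(\nu_I\gamma_I)$. So Step 1 applies, on an interval $A$ of the next length, to $\phi_I=(\bar X^I-\mathbb E_I\nu_I)/(M\kappa^k)$. By (2.9) and (2.11), $X^A=\sum X^I-M\kappa^kR$ has the required bounds. At most $1/\eta+2$ steps are needed, which proves the claim for small $\eta$.

*Step 4: Interpolation.* Adjoin to each $\xi_I$ an independent copy. Let $e_I$ be $\Delta_I-\Delta_I'$ with $\xi_I$ replaced by its copy. Then $e_I\prec1$, by (2.7) and, for $|I|=1$, by (2.4). Set

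$$g_i^s=(1-s)g_i+sg_i'+\sqrt{s(1-s)}\sum_{I\ni i}\frac{e_I}{|I|},\qquad 0\le s\le1.$$

We have $\Delta_I^s=(1-s)\Delta_I+s\Delta_I'+\sqrt{s(1-s)}\,e_I$. Hence $w_I^s=(1-s)w_I+sw_I'$ and $v_I^s=(1-s)v_I+sv_I'$, and $g^s$ is regular uniformly in $s$.

The field $\nu=\sqrt{s(1-s)}\,\partial_sg^s$ satisfies the hypotheses of Step 3 for $g^s$, because $\mathbb E_I(\gamma_I^s\,\partial_sg_I^s)=\frac12(v_I'-v_I)$. If $F$ is smooth and 1-Lipschitz for $\|\cdot\|$, possibly depending on $\xi_*$, it follows that

$$\Big|\frac d{ds}\mathbb EF(g^s)\Big|\le \frac{n^{o(1)}}{\sqrt{s(1-s)}}.$$

Integrate in $s$ and apply the Kantorovich–Rubinstein theorem given $\xi_*$. ∎

## 2.3. Proof of Proposition 2.1: Coupling the walkers

Fix a small $\varepsilon>0$. Let $n$ and $r\asymp n^{4\alpha/3+4\varepsilon}$ be powers of two, and put $T=n/(4r)$ and $N=\sqrt n\log^3n$. Until Step 7 we use the scenery $\sigma^\circ$, and we condition on $\mathcal E\cap\{\sigma=\sigma^\circ\text{ on }[-N,N]\}$. This event has probability bounded below, so the conditioning preserves $\prec$ bounds. Note that $h\le\min(r^{1/4},n^\alpha)$, and that Bernstein's inequality gives

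$$(2.12)\qquad \sum_u\sigma_u^\circ\Gamma_u\prec\|\Gamma\|_2+h\|\Gamma\|_\infty.$$

Write $\varphi_t$ for the centered normal density of variance $t$.

*Step 1: A hidden walk with smooth steps.* Put $\psi(\theta)=\log\cos\theta+\theta^2/2=O(\theta^4)$. For $r/2\le t\le2n$ and $|a|\le8t$, expand $\exp(a\psi(\theta/\sqrt t))$ in powers of $1/t$, with $a/t$ fixed. Keep a number of terms that grows sufficiently slowly with $n$, multiply by $e^{-\theta^2/2}$, and invert the Fourier transform. Cut off the polynomial correction smoothly at distance $\log n$, normalize and rescale. This gives even probability densities

$$q_{t,a}(x)=\varphi_t(x)\big(1+u(x/\sqrt t)\big),\qquad \|u^{(k)}\|_\infty\prec1/t\quad(k\ge0),$$

with $q_{t,0}=\varphi_t$. Their Fourier transforms differ negligibly from $e^{-t\theta^2/2+a\psi(\theta)}1\{|\theta|\le t^{-1/2}\log n\}$. By Fourier inversion and Poisson summation, the following hold up to negligible errors:

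- convolution adds the parameters;
- for even $t$, the restriction of $2q_{t,t}$ to $2\mathbb Z$ is the law of $S_t$;
- for such densities $q,\tilde q$, the sums over $x\in2\mathbb Z$ of $q(x-z)$, $(x-z)q(x-z)$ and $q(x-z)\tilde q(\tilde z-x)$ equal half the corresponding integrals.

Let $a_j\in\{0,1,2,3\}$ be $j$ modulo $4$, and put $q_j^-=q_{r/2,\,a_jr}$ and $q_j^+=q_{r/2,\,(1-a_{j+1})r}$. Fix $z_0$ with $|z_0|\le\sqrt n\log n$. Let $z_{j+1}-z_j$, $0\le j\le4T+2$, be independent with densities $q_{r,(1+a_j-a_{j+1})r}$. These increments are exactly Gaussian within each *window* $(z_{4i},\dots,z_{4i+3})$.

Given $z$, choose independent $x_j\in2\mathbb Z$ with weights proportional to $q_j^-(x_j-z_j)\,q_j^+(z_{j+1}-x_j)$. Join $x_{j-1}$ to $x_j$ by a simple random walk bridge of length $r$, using a constant path on the negligible event that no bridge exists. Up to a negligible error in total variation, the density of $(z,x)$ is

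$$(2.13)\qquad \prod_j2\,q_j^-(x_j-z_j)\,q_j^+(z_{j+1}-x_j).$$

Integrating out $z$ shows that, up to such an error, the path is a simple random walk started at $x_0$.

The same construction with Gaussian kernels, real $x_j$ and Brownian bridges gives a Brownian motion, which reads the scenery $W$. We mark its objects by primes and take $z_0'=z_0$. Steps 2 and 6 apply to both constructions.

*Step 2: Reduction to conditionally Gaussian vectors.* Let $r^{3/4}Y_j$ be the sum of the scenery along the $j$-th bridge. By (2.12), all partial sums along a bridge are $\prec r^{3/4}$. Write $\mathbb E^z$ for expectation given $z$ and the sceneries, and put

$$f_j=\mathbb E^zY_j,\qquad c_j=\mathbb E^z(Y_{j+1}\mid x_j)-f_{j+1},$$

$$d_j=Y_j-f_j+c_j-c_{j-1},\qquad \tau_j^2=\mathbb E^zd_j^2+n^{-2}.$$

All these are $\prec1$, and the $d_j$ are martingale differences under $\mathbb E^z$. With independent standard normal $Z_j$, define

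$$g_i=\sum_{j=4i-3}^{4i}(f_j+\tau_jZ_j),\qquad1\le i\le T.$$

We claim that the $Z_j$ can be coupled with the path so that, with probability $1-O(1/n)$,

$$(2.14)\qquad \max_k\Big|\sum_{j\le4k}Y_j-\sum_{i\le k}g_i\Big|\le n^\varepsilon.$$

We use Sakhanenko's theorem [12]: for $q>2$, independent centered $X_i$ can be coupled with independent centered normal $\tilde X_i$ of the same variances so that

$$\mathbb E\max_k\Big|\sum_{i\le k}(X_i-\tilde X_i)\Big|^q\le C_q\sum_i\mathbb E|X_i|^q.$$

Condition also on all the $x_{4i}$. The sums $D_i=d_{4i-3}+\dots+d_{4i}$ are then independent. Only the first and last summands involve $x_{4i-4}$ and $x_{4i}$, and these two summands are independent. So the conditional mean and variance of $D_i$ are each a function of $x_{4i-4}$ plus a function of $x_{4i}$. We may take the two parts of the mean centered and the two parts of the variance non-negative.

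Sakhanenko's theorem, with $q$ large, replaces $D_i$ by $D_i^-+D_i^+$, a sum of conditionally independent normal variables with these parameters. Under $\mathbb E^z$, the variables $D_i^++D_{i+1}^-$ are independent and centered, and $\operatorname{Var}D_i^-+\operatorname{Var}D_i^+=\operatorname{Var}D_i$. A second application approximates their partial sums by a Brownian motion at times $\sum_{j\le4k}\tau_j^2+O_\prec(1)$. The Brownian modulus of continuity gives (2.14).

*Step 3: Dyadic generation.* The variables $f_j,\tau_j$ depend on $z$ only through $z_{j-1},\dots,z_{j+2}$. Thus, given the sceneries, $g_i$ is a function of windows $i-1$ and $i$ and of $\xi_{\{i\}}=(Z_{4i-3},\dots,Z_{4i})$.

The *end windows* of $I=\{i+1,\dots,i'\}$ are windows $i$ and $i'$. Let $\xi_*$ consist of the sceneries and of normal variables generating windows $0$ and $T$ by successive quantile transforms. For $|I|\ge2$, generate the middle window from the end windows by four conditional quantile transforms, from left to right, using $\xi_I\in\mathbb R^4$. Use the same variables for $z'$.

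A sum of $k$ consecutive increments has an even density $q$ with $\frac1{2kr}\le-(\log q)''\le\frac2{kr}$, since both bounds pass to convolutions. So each quantile transform used for $I$ is $C\sqrt{r|I|}$-Lipschitz in its normal variable. It also increases with the two conditioning points and commutes with translations, hence is 1-Lipschitz in those points for the maximum norm. Therefore

$$(2.15)\qquad |\partial_Jz_j|\le C\sqrt{r|J|}.$$

Up to negligible errors and events, each conditional density used for $J$ is its Gaussian counterpart times $1+O_\prec(1/(r|J|))$. The two quantile transforms thus differ by $O_\prec((r|J|)^{-1/2})$. Summing over ancestors, we obtain

$$(2.16)\qquad z_j-z_j'\prec(r|I|)^{-1/2}\quad\text{on the end windows of }I.$$

*Step 4: Moments of bridges.* For even $t\in[r,n]$ and $k=0,1,2$, with the sceneries fixed, put

$$M_k(x,y)=\tfrac12\mathbb E_x\Big[\Big(\sum_{i=0}^t\sigma^\circ_{S_i}\Big)^k;S_t=y\Big],\qquad M_k'(x,y)\,dy=\mathbb E_x[G(t)^k;B(t)\in dy].$$

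Suppose $|x|\le N/2$ and $|x-y|\le2\sqrt t\log n$. Write $\varphi=\varphi_t(x-y)$ and $\delta_k=t^{3(k-1)/4}\varphi$. We show that

$$(2.17)\qquad M_k(x,y)-M_k'(x,y)\prec n^\alpha\delta_k\qquad(x,y\in2\mathbb Z),$$

and that, for real $x,y$ and $|e|\le\sqrt t/\log n$,

$$(2.18)\qquad M_k'((x,y)+e)=M_k'(x,y)+e\cdot\Lambda_k+O_\prec(|e|^{3/2}\delta_k).$$

Here $M_k'\prec t^{3/4}\delta_k$, and $\Lambda_k\prec t^{1/4}\delta_k$ does not depend on $e$.

Let $\phi_0=\varphi_t$ and $\hat\phi_0(d)=\frac12\mathbb P(S_t=d)$, and define

$$\phi_{k+1}(d)=\int_d^\infty\phi_k,\qquad \hat\phi_{k+1}(d)=\hat\phi_k(d)+2\sum_{i\ge1}\hat\phi_k(d+2i).$$

Put $d(u)=|x-u|+|u-y|$ and $d(u,v)=|x-u|+|u-v|+|v-y|$. The Green function of the walk is $\sum_i\mathbb P(S_i=d)w^i=(1+2\sum_{i\ge1}\beta^{2i})\beta^{|d|}$, where $w=2\beta/(1+\beta^2)$. The Markov property then gives

$$M_1=\sum_u\sigma_u^\circ\hat\phi_1(d(u)),\qquad M_2=2\sum_{u,v}\sigma_u^\circ\sigma_v^\circ\hat\phi_2(d(u,v))-\sum_u(\sigma_u^\circ)^2\hat\phi_1(d(u)).$$

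The Brownian Green function likewise gives $M_k'=\mathcal M_k[W]$, where

$$\mathcal M_1[V]=\int\phi_1(d(u))\,dV(u),\qquad \mathcal M_2[V]=2\iint\phi_2(d(u,v))\,dV(u)\,dV(v).$$

For $V=W$ these are limits under mollification. Thus $\mathcal M_2[W]$ is a double Wiener integral plus the integral of its kernel over the diagonal. Throughout, points farther than $\sqrt t\log^2n$ from $x$ contribute negligibly, even relative to $\varphi$.

To prove (2.18), expand the kernels in $(x,y)$. The kernel is $\prec t^{k/2}\varphi$ and its gradient is $\prec t^{(k-1)/2}\varphi$. The remainder is $\prec|e|t^{(k-1)/2}\varphi$ when an integration variable is within $|e|$ of $x$ or $y$, and $\prec|e|^2t^{k/2-1}\varphi$ otherwise. Its $L^2$ norm and diagonal integral are therefore $\prec|e|^{3/2}\delta_k$. Moment bounds for Wiener integrals finish the proof.

We turn to (2.17). Stirling's formula and the error bound for the trapezoidal rule give $\hat\phi_k(d)-\phi_k(d)\prec t^{k/2-1}\varphi$ for even $d\ge|x-y|$. Apply (2.12) in one summation variable, and sum absolute values in the other. This shows that replacing $\hat\phi_k$ by $\phi_k$ in the leading terms costs $O_\prec(\delta_k)$. By Bernstein's inequality, the last sum in $M_2$ is $t\varphi+O_\prec(ht^{3/4}\varphi)$.

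It remains to compare $\mathcal M_k[\Sigma]$ with $\mathcal M_k[W]$. Subtract $W(x)$ from both functions; they are then $\prec t^{1/4}$ on the relevant range. Since $\partial_u\phi_1(d(u))$ has variation $\prec\varphi$, two integrations by parts and (2.1) settle $k=1$. For $k=2$, integration by parts gives

$$\mathcal M_2[V]=4\int V(u)^2\phi_1(d(u))\,du+2\iint V(u)V(v)\,\phi_0(d)\,\partial_ud\,\partial_vd\;du\,dv.$$

The second kernel has variation $\prec\varphi$ in each variable. By (2.1), the second terms for $\Sigma$ and $W$ differ by $O_\prec(n^\alpha t^{3/4}\varphi)$. By (2.2) and $\int\phi_1(d(u))\,du=t\varphi$, the first terms differ by $t\varphi+O_\prec(n^\alpha t^{3/4}\varphi)$. The two terms $t\varphi$ cancel, proving (2.17).

*Step 5: Verification of (2.7).* Let $z^-,z^+$ be the innermost points of the end windows of $I$. Let $X$ be the scenery sum along the path between the first and last $x_j$ generated between them. This path has length $t=4r(|I|-1)$.

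Given $z$, the variable $g_I$ has the same mean and, up to $4|I|n^{-2}$, the same variance as the corresponding sum of the $f_j+d_j$. That sum is $r^{-3/4}X+O_\prec(1)$. Hence, with the sceneries fixed,

$$(2.19)\qquad \mu_I=r^{-3/4}\mathbb E(X\mid z^\pm)+O_\prec(1),\qquad v_I^{1/2}=r^{-3/4}\operatorname{Var}(X\mid z^\pm)^{1/2}+O_\prec(1).$$

If $|I|\le\log^5n$, (2.7) is trivial. Otherwise, by (2.13), $\mathbb E(X^k\mid z^\pm)=\bar M_k/\bar M_0$ up to negligible errors and events. Here $\bar M_k$ is an average of $M_k(x,y)$ under weights that have mean $(z^-,z^+)$ and are carried within $2\sqrt r\log n$ of it. On this range $\varphi$ varies by a bounded factor. By (2.17) and (2.18),

$$\bar M_k=M_k'(z^-,z^+)+O_\prec(r^{3/4}\delta_k).$$

By (2.18) and (2.16), the Brownian average $\bar M_k'$ satisfies the same estimate. So the $k$-th conditional moments of $X$ and $X'$ differ by $O_\prec(r^{3/4}t^{3(k-1)/4})$. Together with (2.19), this proves (2.7).

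*Step 6: Regularity.* In this step, gradients in $z$ are taken in units of $\sqrt r$. The conditional law of $x_j$ has logarithmic gradient $\prec1$, so Cauchy–Schwarz gives $\nabla f_j,\nabla\tau_j\prec1$.

Given $z_{j-k}$ and $z_{j+k}$, the density of $z_j$ is at most $C(kr)^{-1/2}$. The conditional expected number of visits of the $j$-th bridge to any site is thus $\prec\sqrt{r/k}$, and these numbers sum to $r$. By (2.12), with the sceneries fixed,

$$(2.20)\qquad \mathbb E(f_j\mid z_{j-k},z_{j+k})\prec k^{-1/4}.$$

Suppose that $\Phi$ depends only on hidden points at least $k$ steps to the right of $z^-$. Differentiating the bridge density gives

$$(2.21)\qquad \partial_{z^-}\mathbb E_I\Phi=\operatorname{Cov}_I(\Phi,s_k),\qquad s_k\prec k^{-1/2},$$

where $s_k$ is a function of $z^-$ and of the point $k$ steps to its right. The same holds at $z^+$.

If $j$ is at distances $k_1,k_2$ from the two ends, (2.20) and (2.21) give $\partial_{z^-}\mathbb E_If_j\prec k_1^{-1/2}\min(k_1,k_2)^{-1/4}$. The boundedly many terms that meet an end window have gradient $\prec1$. Summing, and regarding $\mu_I$ as a function of the end windows, we get

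$$\mu_I\prec|I|^{3/4},\qquad\nabla\mu_I\prec|I|^{1/4}.$$

With (2.15), this yields (2.5) and the first part of (2.4). Differentiating through the quantile transforms, we also get $w_I\prec|I|^{3/2}$ and $\nabla w_I\prec|I|$.

By (2.21), the function $\bar w_A=\mathbb E_Aw_{A,m}$ of the end windows has gradient

$$\prec m+\sum_{i\le|A|/m}m^{3/2}(im)^{-1/2}\prec\sqrt{m|A|}.$$

Moreover $w_{A,m}=\bar w_A+\sum(\bar w_{I'}+\bar w_{I''}-\bar w_I)$, summed over $I\subset A$ with $|I|>m$. Apply $\partial_J$. The term indexed by $I$ becomes $\prec(|J|m|I|)^{1/2}$, and it remains $I$-local and $\mathbb E_I$-centered unless $I=J$. Summing at each length proves (2.6).

It remains to bound $1/v_I$. Let $\mathcal V_t(x,y)$ be the variance of $G(t)$ along the Brownian bridge from $x$ to $y$, given $W$. The variable $\mathcal V=\int_{-1}^1\mathcal V_1(0,u)\,du$ is a non-negative Gaussian quadratic form. It has infinite rank: otherwise the difference of the local times of two independent bridges would lie in a finite-dimensional space of compactly supported functions, and so would vanish outside a fixed interval. Hence $\mathcal V$ has all negative moments.

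Condition the bridge on its position at time $t/\log^2n$ and rescale. This gives $1/\mathcal V_t(x,y)\prec t^{-3/2}$ for $|x-y|\le2\sqrt t\log n$. By (2.17), the discrete bridge variance differs from $\mathcal V_t$ by $O_\prec(n^{-3\varepsilon}t^{3/2})$. So for each $\eta>0$, both variances exceed $n^{-\eta}t^{3/2}$ outside a negligible event.

Since $\tau_j^2\ge\mathbb E^z\operatorname{Var}(Y_j\mid x_{j-1},x_j)$, we get $v_I\ge n^{-\eta}$ outside such an event. By (2.19), also $v_I^{1/2}\ge n^{-\eta}|I|^{3/4}-O_\prec(1)$. As $v_I\ge n^{-2}$ always, (2.4) follows.

*Step 7: Conclusion.* Apply Lemma 2.4, together with (2.14) for both constructions, and let $\varepsilon\to0$ slowly with $n$. For each $z_0$ we obtain a simple random walk and a Brownian motion on $[0,n]$, each independent of the sceneries. Given $\mathcal E$, the following hold except with probability $\log^{-2}n$:

- both paths start within $n^{2\alpha/3+o(1)}$ of $z_0$;
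- they end within $n^{2\alpha/3+o(1)}$ of each other, by (2.16) and because they share $\xi_*$;
- their scenery sums differ by at most $n^{\alpha+o(1)}$ at all integer times.

Up to a large dyadic time $n_0$, couple $S$ and $B$ by the quantiles of their endpoints. Given both up to a dyadic time $n\ge n_0$, take the above pair with $z_0=S_n$, which is independent of the sceneries. If $|S_n|>\sqrt n\log n$, use independent paths instead. On $[n,2n]$, let each of $S$ and $B$ follow the reflected increments of its counterpart until they meet, and coincide with it afterwards. Given the sceneries, $S$ and $B$ have the correct laws.

If the preceding stage succeeded, both meetings occur within time $n^{4\alpha/3+o(1)}$, except with probability $O(\log^{-2}n)$. Each of the four paths is by itself independent of the sceneries, so its scenery sums during this time are $\prec n^\alpha$. The error on $[n,2n]$ is thus at most $n^{\alpha+o(1)}$. The failure probabilities sum to $O(1/\log n_0)$, which proves Proposition 2.1. ∎

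## 2.4. Proof of Proposition 2.2: Coupling the sceneries

Fix a small $\varepsilon>0$. Let $N$, $b\asymp N^{4\alpha/3+4\varepsilon}$, $H=N/b$ and $\ell\asymp H^{1/4}$ be powers of two. Use the scenery $\sigma^\circ$, and put $V(x)=b^{-1/2}\Sigma(bx)$ on $[0,H]$. The oscillation of $V$ on an interval of length $\lambda\ge1$ is $\prec\sqrt\lambda$. The same holds for each modification of $V$ below.

Let $\bar V_{xy}$ be the average of $V$ on $[x,y]$, and put $Q_V(x,y)=\int_x^y(V-\bar V_{xy})^2$. Let $\Gamma_c(V)$ be the vector with entries

$$V(y),\qquad\int_0^yV,\qquad\frac{Q_V(x,y)-c(y-x)}{\sqrt{y-x}}\qquad(0\le x<y\le H\text{ integers}).$$

We shall couple $V$ with a Brownian motion $W$ so that, with probability $1-O(N^{-\varepsilon/2})$,

$$(2.22)\qquad \|\Gamma_{1/(4b)}(V)-\Gamma_0(W)\|_\infty\le2N^\varepsilon.$$

Call $D=\sum D_k$ a *local perturbation* at scale $\lambda\ge1$ if $D_k$ is supported on $[k\lambda,(k+2)\lambda]$, $\int D_k=0$ and $\sup|D_k|\prec1/\lambda$. We also require that the $D_k$ and the increments of $V$ on these blocks form a stationary, finitely dependent sequence, apart from the boundary blocks. Then $\int_x^yD\prec1$, and

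$$(2.23)\qquad \int_x^yD\,(V-\bar V_{xy})=c(y-x)+O_\prec(\sqrt{y-x}),\qquad c=\frac1\lambda\mathbb E\int D_kV.$$

Indeed, complete blocks give finitely dependent terms $\int D_kV\prec\sqrt\lambda$, and each incomplete block gives $O_\prec(\sqrt{y-x})$.

The integral in (2.23) is half the derivative of $Q_V$ in direction $D$. With $2V+D$ in place of $V$, it equals $Q_{V+D}-Q_V$. We call the coefficient of $y-x$ in the change of $Q$ the *drift*. Thus a local perturbation changes $\Gamma_c$ by $O_\prec(1)$, provided its drift is added to $c$.

*Step 1: Projection.* Let $P_\lambda$ be the orthogonal projection onto functions that are affine on each dyadic block of length $\lambda$. An orthonormal basis for the range of $P_1$ is

$$e_k=1_{(k-1,k]},\qquad e_k'(x)=\sqrt{12}\,(x-k+\tfrac12)e_k(x).$$

We identify a vector in this range with its primitive when applying $\Gamma_c$. The coordinates $Y_k=(\int e_k\,dV,\int e_k'\,dV)$ of $P_1dV$ are i.i.d.

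If $dD$ is orthogonal to the affine functions on a block, its primitive vanishes at both ends and has integral zero. So passing from $dV$ to $P_1dV$ is a local perturbation. Its drift depends only on the covariance of $V$, and therefore differs by $O(1/b)$ from the corresponding drift for $W$.

*Step 2: Smoothing.* Let $\Pi(i\theta)$ be the Taylor polynomial of degree $J$ of $|\theta|^2/2+\log\mathbb Ee^{i\theta\cdot Y_1}$. Its quadratic monomials are $\theta_1\theta_2$ and $\theta_2^2$, with coefficients $O(1/b)$. Its coefficients of degree $j\ge3$ are $O((h/\sqrt b)^{j-2})=O(N^{-\varepsilon(j-2)})$.

Give $\theta_1^{j_1}\theta_2^{j_2}$ the weight $w=j_1+3j_2$. Only $\theta_1^3$, $\theta_1^4$ and $\theta_1\theta_2$ occur with weight below $5$. By (2.3), every coefficient of weight $w$ is

$$(2.24)\qquad O\big(N^{-\varepsilon}\min(1,\ell^{(w-5)/2})\big),\qquad\text{and also}\quad 1/b=O(N^{-\varepsilon}\ell^{-1/2}).$$

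For $0\le s\le1$, invert the Fourier transform $e^{-|\theta|^2/2}\sum_{k\le J}(s\Pi(i\theta))^k/k!$. Cut off the polynomial correction smoothly at distance $\log N$ and normalize. This gives a density $f_s$ on $\mathbb R^2$, with $f_0$ standard normal and all derivatives of $\log(f_s/f_0)$ bounded. For $J=J(\varepsilon)$ large,

$$(2.25)\qquad \|\partial_sf_s-\Pi(-\nabla)f_s\|_1\le N^{-2},\qquad |\hat f_1(\theta)-\mathbb Ee^{i\theta\cdot Y_1}|\le N^{-7}\quad(|\theta|\le N^{\varepsilon/4}).$$

Let $Y_k'$ be i.i.d. with density $f_1$. Let $\zeta_k$ be independent standard Gaussian vectors in the plane of those elements of the range of $P_1$ that are supported on $[k-1,k+1]$ and orthogonal to affine functions. The characteristic functions of $(Y_k,Y_{k+1}')+\zeta_k$ and $(Y_k',Y_{k+1}')+\zeta_k$ differ by

$$\big(\mathbb Ee^{i\theta\cdot Y_1}-\hat f_1(\theta)\big)\,\hat f_1(\theta')\,e^{-|\pi(\theta,\theta')|^2/2},$$

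where $\pi$ projects onto that plane. An affine function vanishing on one block is zero, so $|\theta'|+|\pi(\theta,\theta')|\ge c|\theta|$. As $\hat f_1$ decays rapidly, (2.25) shows that the two densities differ by $O(N^{-6})$. Their second moments are bounded, so their total variation distance is $O(N^{-2})$.

Append an extra block $Y_{H+1}'$ and make these replacements from right to left. Then $Y+\sum\zeta_k$ and $Y'+\sum\zeta_k$ are within $O(1/N)$ in total variation. Adding the noise to $Y$ and removing it from $Y'$ are local perturbations with opposite drifts.

*Step 3: Transport to the Gaussian law.* Put $\mathbf f=f_s^{\otimes H}$. For deterministic directions $u_i$,

$$(2.26)\qquad \partial_{u_1}\cdots\partial_{u_j}\mathbf f/\mathbf f\prec|u_1|\cdots|u_j|.$$

Indeed, $\partial_u\log\mathbf f$ is a sum of independent centered terms, and each higher derivative of $\log\mathbf f$ is bounded by a constant times the product of the norms of its directions.

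By (2.25), $\partial_s\mathbf f=\sum_k\Pi(-\partial_{e_k},-\partial_{e_k'})\mathbf f$ up to $1/N$ in $L^1$. In each monomial replace the directions $P_\lambda u$ by $P_{2\lambda}u$, one at a time, for $\lambda=1,2,\dots,\ell/2$. Each replacement leaves a term containing the factor $\partial_{(P_\lambda-P_{2\lambda})u}$. Collecting these terms gives

$$\partial_s\mathbf f=-\sum_\lambda\operatorname{div}(U_\lambda\mathbf f)+\Phi\mathbf f+O_{L^1}(1/N),$$

where $U_\lambda$ takes values in the range of $P_\lambda-P_{2\lambda}$, and $\Phi\mathbf f=\sum_k\Pi(-\partial_{P_\ell e_k},-\partial_{P_\ell e_k'})\mathbf f$.

We have $|P_\lambda e_k|\le C\lambda^{-1/2}$ and $|P_\lambda e_k'|\le C\lambda^{-3/2}$. The restriction of $U_\lambda$ to a block of length $2\lambda$ depends only on the coordinates in that block. By (2.26), a monomial of weight $w$ contributes to its norm $O_\prec(\lambda^{1-w/2})$ times its coefficient. By (2.24), the norm is $\prec N^{-\varepsilon}\lambda^{-3/2}$. So the primitive of $U_\lambda$ is a local perturbation. Similarly, $\Phi$ is a sum of $H/\ell$ independent centered terms, and

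$$\Phi\prec N^{-\varepsilon}\ell^{-3/2}\sqrt{H/\ell}\prec N^{-\varepsilon}.$$

Monomials of degree at least three contribute nothing to the drift of $U_\lambda$, since a derivative of $\mathbf f$ of order at least two integrates to zero against a linear function. The quadratic monomials have weight at least four and contribute $O_\prec(1/b)$.

Let $c(s)$ be the integral over $[0,s]$ of the total drift. For smooth $F$ with $|F|\le1$ and Lipschitz constant $N^{-\varepsilon}$ in the maximum norm, we have shown that

$$\frac d{ds}\int F(\Gamma_{c(s)})\,\mathbf f\prec N^{-\varepsilon}.$$

The Kantorovich–Rubinstein theorem now couples $Y'$ and $P_1dW$ so that $\|\Gamma_{c(1)}(Y')-\Gamma_0(P_1dW)\|_\infty\le N^\varepsilon$, except with probability $\prec N^{-\varepsilon}$.

*Step 4: Adjusting the drift.* Steps 1–3 give (2.22) with some deterministic $c\prec1/b$ in place of $1/(4b)$. Multiply the component $(P_{\ell/2}-P_\ell)dW$ by $1+t$. By independence and scaling, this has drift $c_0\ell(2t+t^2)$, with $c_0>0$ absolute. Choose $t$ to make it equal to $c-1/(4b)$.

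By (2.24), $t\prec N^{-\varepsilon}\ell^{-3/2}$. So this is a local perturbation, and it changes the law of $W$ by $O(|t|\sqrt{H/\ell})\prec N^{-\varepsilon}$ in total variation. This proves (2.22).

For any constant $a$,

$$\int_x^y[(V-a)^2-(W-a)^2]=Q_V-Q_W+(\bar V_{xy}+\bar W_{xy}-2a)\int_x^y(V-W).$$

Combine this identity with (2.22) and the oscillation bounds, and return to the original units. We find that $\Sigma$ and $W$ are $bN^{3\varepsilon}$-close on $[0,N]$ with probability $1-O(N^{-\varepsilon/2})$.

*Step 5: The whole line.* Let $\varepsilon\to0$ slowly. For $N=2^k$ we obtain couplings on $[0,N]$ that are $\rho_N$-close except with probability $k^{-2}$, where $\rho_N=N^{4\alpha/3+o(1)}$ may be taken increasing. Use independent copies for the increments on $[0,2^{k_0}]$ and on $[2^k,2^{k+1}]$, $k\ge k_0$.

If the preceding piece succeeded, the offset $a=\Sigma(N)-W(N)$ satisfies $|a|\le\rho_N^{1/2}$. Add the function $a\min(1,x/(k^4\rho_N))$ to the next Brownian piece. By the Cameron–Martin theorem this costs at most $k^{-2}$ in total variation. It removes the offset within distance $k^4\rho_N<N$, so offsets do not accumulate. After a failure, continue independently. The negative half-line is treated in the same way.

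With probability arbitrarily close to one, $|W(x)-W(y)|\le N^{o(1)}(1+|x-y|)^{1/2}$ on $[-N,N]$ for all $N$. On this event the added functions cost only a factor $N^{o(1)}$ in $\rho_N$. An interval in $[-N,N]$ meets $O(\log N)$ pieces. On each piece, changing the constant $W(x)$ in (2.2) by $a$ changes the integral by $2|a\int(\Sigma-W)|$ at most. Thus (2.1) and (2.2) hold on $[-N,N]$, after another factor $N^{o(1)}$. Taking $k_0$ large proves Proposition 2.2. ∎

# 3. Proof of Theorem 1.2

## 3.1. Outline

There are two obstructions: a bias in the power variations of $K$, and exceptionally large scenery values. Both statements below hold for an arbitrary coupling.

**Proposition 3.1.** *Assume $\mathbb E\sigma_0^6<\infty$. Then $\liminf_n n^{-1/12}(\log n)\mathcal D(n)>0$ almost surely. If $\mathbb E\sigma_0^3\ne0$, the same holds with $1/4$ in place of $1/12$.*

**Proposition 3.2.** *If $p_*<\infty$, then $\limsup_n n^{-3/(2p_*)+\varepsilon}\mathcal D(n)=\infty$ almost surely, for every $\varepsilon>0$.*

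Theorem 1.2 follows, since $\alpha>3/(2p_*)$ forces $p_*>6$.

## 3.2. Proof of Proposition 3.1: Power variations

For $m\le n$ put $T=\lfloor n/m\rfloor$ and $U_i=m^{-3/4}(K(im)-K((i-1)m))$. Define $U_i'$ likewise from $G$. For $k=2,3$ we claim that

$$(3.1)\qquad \operatorname{Var}\Big(\frac1T\sum_{i\le T}U_i^k\Big)+\operatorname{Var}\Big(\frac1T\sum_{i\le T}(U_i')^k\Big)\le CT^{-1/2}.$$

The variables $\mathbb E(U_i^k\mid S)$ depend only on the steps in their own time blocks, so they are independent. The conditional covariance of $U_i^k$ and $U_j^k$ vanishes unless the ranges of the two blocks meet. It is at most $A_iA_j$, where $A_i=\mathbb E(U_i^{2k}\mid S)^{1/2}$ also depends only on the steps in block $i$, and has bounded moments of all orders.

Let $R_i$ be the size of the range in block $i$, and let $j>i+1$. Given the steps in blocks $i$ and $j$, their ranges meet with probability at most $C(R_i+R_j)/\sqrt{(j-i-1)m}$. Hence $|\operatorname{Cov}(U_i^k,U_j^k)|\le C(1+|j-i|)^{-1/2}$. The same argument applies to $G$, and (3.1) follows.

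Next we compare the means. Since $\mathbb E|S_j|=\sum_{i<j}\mathbb P(S_i=0)=\sqrt{2j/\pi}+O(j^{-1/2})$,

$$(3.2)\qquad \mathbb E(K(m)-K(0))^2=2\sum_{j=1}^m\mathbb E|S_j|-m=\mathbb EG(m)^2-m+O(\sqrt m).$$

So $|\mathbb EU_1^2-\mathbb E(U_1')^2|\ge cm^{-1/2}$ for large $m$. If $\Lambda_x$ counts the visits to $x$ in the first block, Hölder's inequality gives $\mathbb E\sum_x\Lambda_x^3\ge m^3\,\mathbb ER_1^{-2}\ge cm^2$. Thus $|\mathbb EU_1^3|\ge c|\mathbb E\sigma_0^3|m^{-1/4}$, whereas $\mathbb E(U_1')^3=0$.

On the other hand, under any coupling,

$$\Big|\frac1T\sum_i\big(U_i^k-(U_i')^k\big)\Big|\le Cm^{-3/4}\mathcal D(n)\cdot\frac1T\sum_i\big(1+U_i^2+(U_i')^2\big).$$

By (3.1) and Chebyshev's inequality, $k=2$ gives $\mathcal D(n)\ge cm^{1/4}$ except with probability $Cm^{3/2}n^{-1/2}$. If $\mathbb E\sigma_0^3\ne0$, then $k=3$ gives $\mathcal D(n)\ge cm^{1/2}$ except with probability $Cmn^{-1/2}$.

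Take $m=\lfloor n^{1/3}/\log^2n\rfloor$ in the first case and $m=\lfloor n^{1/2}/\log^2n\rfloor$ in the second. The Borel–Cantelli lemma along dyadic $n$ and the monotonicity of $\mathcal D$ finish the proof. ∎

## 3.3. Proof of Proposition 3.2: Large scenery values

Fix a small $\eta>0$, and choose $p>p_*$ with $p(1-\eta)<p_*$. For $x\in\mathbb N$, let $\tau_x$ be the hitting time of $x$ and put $m=\lfloor x^{4/p-12\eta}\rfloor$. Write

$$K(\tau_x+m)-K(\tau_x)=\sigma_x\Lambda+R,$$

where $\Lambda$ counts the returns to $x$. The pair $(\Lambda,R)$ is independent of $\sigma_x$, and $\mathbb ER^2\le Cm^{3/2}$. The event

$$\{\Lambda<m^{1/2}x^{-\eta}\}\cup\{|R|>m^{3/4}x^\eta\}$$

has probability $O(x^{-\eta})$. By the choice of $p$,

$$\sum_x\mathbb P(|\sigma_x|>x^{1/p})=\infty,\qquad\sum_xx^{-\eta}\,\mathbb P(|\sigma_x|>x^{1/p})<\infty.$$

The two Borel–Cantelli lemmas show that, almost surely, $|K(\tau_x+m)-K(\tau_x)|\ge\frac12m^{1/2}x^{1/p-\eta}$ for infinitely many $x$.

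Almost surely $\tau_x+m\le x^{2+\eta}$ for all large $x$. Moreover $G$ is self-similar, with stationary increments and all moments finite. So almost surely, for all large $x$,

$$\max_{j\le x^3}|G(j+m)-G(j)|\le m^{3/4}x^\eta\le m^{1/2}x^{1/p-2\eta}.$$

Therefore $\mathcal D(\lceil x^{2+\eta}\rceil)\ge cx^{3/p-7\eta}$ for infinitely many $x$. Letting $\eta\to0$ completes the proof. ∎
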